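# A proof of Ellis's conjecture on setwise intersecting families of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family $\mathcal F\subseteq S_n$ is *$t$-set-intersecting* if for all $\sigma,\pi\in\mathcal F$ there is a $t$-set $S$ with $\sigma(S)=\pi(S)$. Ellis conjectured that $|\mathcal F|\le t!(n-t)!$ for all $n$ and $t$, and that, apart from two small exceptions, equality holds only for cosets of stabilisers of $t$-sets. The bound was known for $t\le5$, and for $n$ sufficiently large in terms of $t$. We prove the whole conjecture.

## 1. Introduction

**Theorem 1.** Let $1\le t\le n$, and let $\mathcal F\subseteq S_n$ be $t$-set-intersecting. Then
$$|\mathcal F|\le t!\,(n-t)!.$$
If equality holds and $(n,\min(t,n-t))\notin\{(4,2),(5,2)\}$, then $\mathcal F=\{\sigma:\sigma(S)=T\}$ for some $t$-sets $S,T$.

This was conjectured by Ellis [7]; see also [1, Conjecture 1.2]. The exceptions are genuine, as the Klein four-group in $S_4$ and the subgroup $A_4$ of $S_5$ show.

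**Previous results.**

- For $t=1$ the bound is due to Deza and Frankl [5]. The equality case is due to Cameron and Ku [3] and to Larose and Malvenuto [11].
- Ellis [7] treated $n\ge n_0(t)$. Filmus [9] found a gap in the argument for the equality case, which Dafni later proved for large $n$ (see [4]).
- The bound for all $n$ was proved for $t=2$ by Meagher and Razafimahatratra [13], for $t=3$ by Behajaina, Maleki, Rasoamanana and Razafimahatratra [1], and for $t=4,5$ by Behajaina, Maleki and Razafimahatratra [2].

To my knowledge, the bound for all $n$ was open for every $t\ge6$. The equality case for all $n$ was open for every $t\ge2$, and is posed for $t=2,3$ in [4]. Theorem 1 settles all these cases. The recent complete intersection theorem [10] concerns agreement on $t$ individual points, a stronger hypothesis than ours.

**Method.** We use the central idea of Ellis's proof of the Cameron–Ku conjecture [6]. Eigenvalues belonging to characters of small degree are computed exactly, and the others are controlled by lower bounds on degrees. Hoffman's argument then confines the Fourier transform of a large family to a few representations, and the intersection property is used again to determine the family. As in [7, 8], we put weights on conjugacy classes.

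There are two new ingredients. The first is an explicit weighting, built from the symmetric functions $p_{n-j}h_j$, in which only shapes of Durfee rank at most three occur. The second is a short proof of uniqueness from the relation underlying the trace identity for $2\times2$ matrices. Finitely many pairs $(n,t)$, all with $n\le25$, need individual weights, which are listed in Section 7.

## 2. Certificates

By complementation and the known case $t=1$, we assume $2\le t\le n/2$. We use standard facts on symmetric functions and characters [12]. For $\lambda\vdash n$, let $\rho_\lambda$ be the unitary irreducible representation, $\chi_\lambda$ its character and $d_\lambda$ its degree. Put
$$k=\lfloor n/2\rfloor,\quad C_j=\binom nj,\quad b_j=\binom{n-1}j,\quad N=C_t,\quad m_j=d_{(n-j,j)}=C_j-C_{j-1}=b_j-b_{j-2}.$$
The hook $(n-i,1^i)$, which has *leg* $i$, has degree $b_i$. The ratio
$$\frac{m_{j+1}}{m_j}=\frac{n-2j-1}{n-2j+1}\cdot\frac{n-j+1}{j+1}\qquad(j<k)\tag{1}$$
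decreases with $j$ and increases with $n$. The hook formula gives
$$B_x:=d_{(x-1,2,1^{n-x-1})}=C_{x-1}\frac{(n-x)(x-2)}{n-1},\qquad \frac{B_x}{m_x}=\frac{x(x-2)(n-x)}{(n-1)(n-2x+1)}.\tag{2}$$

A *derangement* will mean a permutation with no invariant $t$-set. Let $I$ be the real span of the power sums $p_\nu$, where $\nu$ runs over the cycle types of derangements. A *certificate* is an element $G=\sum a_\lambda s_\lambda\in I$ such that
$$a_{(n)}=N-1,\qquad a_\lambda\ge-d_\lambda\quad\text{for all }\lambda.$$
A shape $\lambda$ is *tight* if $a_\lambda=-d_\lambda$.

For a nonempty $t$-set-intersecting family $\mathcal F$, put
$$y_\lambda=\frac1{|\mathcal F|^2}\sum_{\sigma,\pi\in\mathcal F}\chi_\lambda(\sigma^{-1}\pi)=\Big\|\frac1{|\mathcal F|}\sum_{\sigma\in\mathcal F}\rho_\lambda(\sigma)\Big\|_{HS}^2\ge0.$$
No $\sigma^{-1}\pi$ is a derangement, and $p_\nu=\sum_\lambda\chi_\lambda(\nu)s_\lambda$. So column orthogonality gives
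$$\sum_\lambda a_\lambda y_\lambda=0\qquad\text{whenever }\sum_\lambda a_\lambda s_\lambda\in I.\tag{3}$$
It also gives $\sum d_\lambda y_\lambda=n!/|\mathcal F|$. For a certificate we obtain the following form of the weighted Hoffman bound:
$$\frac{n!}{|\mathcal F|}=N+\sum_{\lambda\ne(n)}(d_\lambda+a_\lambda)y_\lambda\ \ge\ N.\tag{4}$$
If equality holds, then $y_\lambda=0$ for every $\lambda\ne(n)$ that is not tight.

**Proposition 2.** A certificate exists whenever $2\le t\le n/2$. Unless $(n,t)$ is $(4,2)$ or $(5,2)$, it can be chosen with no tight shape having three or more rows, apart from the following possibilities.

1. If $n=3t-1$ and $t\ge4$, the hooks with first row $t-1$, $t$ or $2t$ may be tight.
2. If $(n,t)=(8,3)$, the shapes $(1^8)$, $(2,1^6)$, $(3,1^5)$, $(2^4)$ may be tight.
3. If $(n,t)=(6,2)$, the tight shapes are exactly $(5,1)$, $(4,2)$, $(2,2,1,1)$.

We prove this in Sections 4–7. By (4), it implies the bound in Theorem 1.

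## 3. The extremal families

Assume Proposition 2, and let $|\mathcal F|=t!(n-t)!$. By translation we may assume that $\mathcal F$ contains the identity. Then it contains no derangement.

**Lemma 3.** If $y_\lambda=0$ for every $\lambda$ with at least three rows, then $\mathcal F$ is the stabiliser of a $t$-set.

*Proof.* Let $f=1_{\mathcal F}$. The antisymmetriser on three points acts as zero in $\rho_\lambda$ when $\lambda$ has at most two rows. The element $\sum_{\sigma\in\mathcal F}\sigma$ acts as zero in all other $\rho_\lambda$. Their product therefore vanishes, so
$$\sum_{\tau\in \mathrm{Sym}\{a,b,c\}}\operatorname{sgn}(\tau)f(\sigma\tau)=0\tag{5}$$
for all $\sigma$ and all distinct $a,b,c$.

Write three cycles of $\sigma$ as words $A,B,C$, with last letters $a,b,c$. Suppressing any other cycles, (5) reads
$$f((A)(B)(C))+f((ABC))+f((ACB))=f((AB)(C))+f((AC)(B))+f((BC)(A)).\tag{6}$$
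By induction on the number of cycles, a function satisfying (5) is determined by its values on permutations with at most two cycles. Among these, $f$ is supported on the cycle type $(n-t,t)$.

We claim that on this cycle type $f$ depends only on the underlying sets of the two cycles. Write one cycle as $(AB)$ and the other as $(C)$, where $|B|\notin\{0,t,n-t\}$. Then $(ABC)$, $(ACB)$ and $(AC)(B)$ are derangements, so
$$f((AB)(C))=f((A)(B)(C))-f((BC)(A)).$$
The right side is unchanged when the word $A$ is rotated. Thus, in a cycle of length $L\in\{t,n-t\}$, we may rotate any $r$ consecutive letters without changing $f$, provided $L-r\ne t$. (For $r=L$ this is trivial.)

If $L\ne t+2$, take $r=2$; these moves generate all reorderings. If $L=t+2\ge4$, take $r=3$ and $r=4$. The former moves generate all even reorderings, and the latter are odd. This proves the claim.

For each unordered partition $P=\{S,S^c\}$ with $|S|=t$, let $f_P\in\{0,1\}$ be the common value just found. Let $1_P$ be the indicator of the stabiliser of $S$. It satisfies (5), since two of $a,b,c$ lie on the same side of $P$. Hence $f=\sum_Pf_P1_P$. Evaluating at the identity gives $\sum_P f_P=1$. ∎

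It remains to treat the three possibilities in Proposition 2.

**The case $n=3t-1$, $t\ge4$.** If $(a,b,c)$ is a derangement type, then
$$p_ap_bp_c-p_ap_{n-a}-p_bp_{n-b}-p_cp_{n-c}+2p_n\in I.$$
This function vanishes in two variables, so it involves no shape with at most two rows. The substitution $p_r\mapsto1-\xi^r$ sends the hook Schur function of leg $i$ to $(-\xi)^i(1-\xi)$, and all other Schur functions to zero. It shows that the hook of leg $i$ has coefficient $2(-1)^i$ times the number of parts among $a,b,c$ that are at least $n-i$.

Use the types $(t+1,t-1,t-1)$, $(2t-2,t-1,2)$ and $(n-2,1,1)$. For $n-i=t-1,\,t,\,2t$, the counts are $(3,1,0)$, $(2,1,0)$ and $(1,1,1)$ respectively. These vectors are independent. By (3), $y$ vanishes on the three hooks, and Lemma 3 applies.

**The case $(8,3)$.** Write $y_j=y_{(8-j,j)}$. Let $\alpha,\beta,\gamma,\delta$ be the values of $y$ on $(1^8)$, $(2,1^6)$, $(3,1^5)$, $(2^4)$. Applying (3) to $p_\nu$ for $\nu=(7,1),(6,2),(6,1,1),(8),(4,4)$ gives
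$$y_2=1+\alpha,\quad y_3=1-\beta,\quad y_1=1+2\alpha,\quad \beta=3\alpha+\gamma,\quad \delta=2\alpha-y_4.$$
The type $(4,2,2)$ then gives
$$0=1-y_1+2y_2-2y_3+2y_4-\alpha+\beta+\gamma-2\delta=4(\alpha+\gamma+y_4).$$
By nonnegativity $\alpha=\gamma=y_4=0$, so $\beta=\delta=0$. Lemma 3 applies.

**The case $(6,2)$.** Put $\zeta_\lambda=|\mathcal F|^{-1}\sum_{\sigma\in\mathcal F}\chi_\lambda(\sigma)$. This vanishes unless $\lambda$ is $(6)$ or tight. Each conjugacy class $K$ satisfies
$$|\mathcal F\cap K|=\frac{|K|}{15}\sum_\lambda\zeta_\lambda\chi_\lambda(K).$$
The classes $(6)$ and $(5,1)$ give $\zeta_{(5,1)}=1$ and $\zeta_{(4,2)}+\zeta_{(2,2,1,1)}=1$. Hence $\mathcal F$ contains exactly eight 3-cycles and nine double transpositions.

The supports of two 3-cycles in $\mathcal F$ share at least two points, since otherwise their quotient is a derangement. After relabelling, the eight 3-cycles are therefore either all those moving both $1$ and $2$, or all those on $T=\{3,4,5,6\}$.

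Suppose the first alternative holds. A double transposition not preserving $\{1,2\}$ has a 5-cycle as its product with some $(1\,2\,x)$. So $\mathcal F$ contains all nine double transpositions that preserve $\{1,2\}$.

Let $P_{ab}$ be the proportion of $\mathcal F$ mapping $a$ to $b$. Applying $\zeta_{(5,1)}=1$ to the translates of $\mathcal F$ shows that $\sum_aP_{a\sigma(a)}=2$ for all $\sigma\in\mathcal F$. Put $\delta_{ab}=P_{ab}+P_{ba}-P_{aa}-P_{bb}$. The double transpositions give $\delta_{12}=0$ and $\delta_{ab}=0$ for $a,b\in T$. The 3-cycles then give $\delta_{1x}+\delta_{2x}=0$ for $x\in T$. Thus $\sum_{a<b}\delta_{ab}=0$. But this sum equals $6-6\operatorname{tr}P=-6$, a contradiction.

So the second alternative holds. Suppose that an even $\pi\in\mathcal F$ does not preserve $T$. Delete $1$ and $2$ from its cycle notation to get $\bar\pi\in\mathrm{Sym}(T)$. Let $\tau$ range over the identity and the 3-cycles on $T$.

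- If $\pi$ fixes $1$ or $2$, then $\bar\pi$ is odd. Choose $\tau$ so that $\bar\pi\tau$ is a 4-cycle.
- Otherwise $\bar\pi$ is even. Choose $\tau$ so that $\bar\pi\tau$ is a 3-cycle whose fixed point is neither $\pi(1)$ nor $\pi(2)$.

In both cases $\pi\tau$ is a 5-cycle, although $\pi,\tau^{-1}\in\mathcal F$. Hence all even members of $\mathcal F$ preserve $T$. Since $y_{(1^6)}=y_{(2,1^4)}=0$, equally many even and odd members map any given $a$ to any given $b$. So the odd members preserve $T$ too.

This completes the deduction of Theorem 1 from Proposition 2.

## 4. Coefficients and degrees

A *cell* is a pair $(x,i)$ with $x\ge2$ and $i\ge0$. Its *size* is $x+i-1$. We say that it lies in row $x$ and column $i$. The *rank* of a partition is the side of its Durfee square.

**Lemma 4.** Let $W$ be a real array supported on cells of size less than $n$, and let
$$G=u\,p_n+\sum_{x,i}(-1)^iW(x,i)\,p_{n-x-i+1}\,s_{(x-1,1^i)}=\sum_\lambda a_\lambda s_\lambda.\tag{7}$$
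Only shapes of rank at most two occur. The hook of leg $i$ has coefficient
$$(-1)^i\Big(u+\sum_xW(x,i)-\sum_{i'}W(n+1-i,i')\Big).$$
If $\lambda$ has rank two, put $x_1=\lambda_1+1$, $x_2=\lambda_2$, $i_1=\lambda_1'-1$ and $i_2=\lambda_2'-2$. Then
$$a_\lambda=(-1)^{i_1+i_2}\big(W(x_1,i_1)+W(x_2,i_2)-W(x_1,i_2)-W(x_2,i_1)\big).$$

*Proof.* Represent $\lambda$ by beads at the positions $\lambda_j-j$. By the Murnaghan–Nakayama rule, multiplication by $p_r$ moves a bead up $r$ places to an empty position, with a factor $-1$ for each bead passed.

For the hook $(\alpha\mid\beta)$ in Frobenius notation, there are three kinds of move:

- replace $\alpha$ by $\alpha+r$, with sign $+1$;
- replace $\beta$ by $\beta+r$, with sign $(-1)^{r-1}$;
- add coordinates $\alpha'\ne\alpha$ and $\beta'\ne\beta$ with $\alpha'+\beta'=r-1$, with sign $(-1)^{\beta'}\operatorname{sgn}(\alpha-\alpha')\operatorname{sgn}(\beta-\beta')$.

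Take $(\alpha,\beta)=(x-2,i)$, and use $p_n=\sum_i(-1)^is_{(n-i,1^i)}$. ∎

Call $\lambda$ *thick* if it contains $(3,2,1)$. Every other shape is a hook, or has two rows, or has two columns. The *level* of $\lambda$ is $n-\max(\lambda_1,\lambda_1')$. Thick shapes have level at least $4$, except for $(n-3,2,1)$ and its conjugate, which have degree $B_4$.

For $n\ge9$ define
$$M_n=\begin{cases}(k-1)m_k,&n=2k,\\ C_{k-1},&n=2k+1,\end{cases}$$
$$D_4=\min(2m_4,M_n),\qquad D_\ell=\min((\ell-1)m_\ell,M_n)\quad(5\le\ell\le k).$$
Directly from the definition, $M_n\le(k-1)m_k$ and $M_{n+1}\le2M_n$. By (1), the sequence $(\ell-1)m_\ell$ is log-concave. Hence $D_4\le D_5\le\dots\le D_k$.

**Lemma 5.** Let $n\ge9$ and $4\le\ell\le k$. Let $\lambda\vdash n$ be thick, of rank at most three and level at least $\ell$. Unless $\lambda\in\{(3^3),(4^3),(3^4)\}$, we have $d_\lambda\ge D_\ell$.

*Proof.* For $\nu\vdash j\le k$,
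$$d_{(n-j,\nu)}\ge d_\nu m_j.\tag{8}$$
Indeed, the second row of a standard tableau of shape $(n-j,j)$ can be rearranged into any standard filling of $\nu$, and the result is standard. If $\nu$ is neither a row nor a column, then $d_\nu\ge j-1$, except that $d_{(2,2)}=2$. This proves the lemma for levels at most $k$.

We now show by induction on $n$ that level at least $k$ implies $d_\lambda\ge M_n$. For $n=9$ the relevant degrees are $84,120,162,168,189,216$, and $M_9=84$. Let $n\ge10$. Level $k$ is covered by (8), so suppose that the level exceeds $k$. We work up to conjugation.

- If $\lambda=(a,j,1)$, then necessarily $\lambda=(k,k,1)$, of degree $C_{k-1}=M_n$.
- If $\lambda=(a^3)$ with $a\ge5$, use $d_{(5^3)}=6006>5005=M_{15}$ and
$$\frac{d_{((a+1)^3)}}{d_{(a^3)}}=\frac{3(3a+1)(3a+2)}{(a+2)(a+3)}\ge8.$$
- Adding a box to an excluded rectangle gives $(4,3,3)$, $(5,4,4)$ or $(4,4,4,1)$. Their degrees are $210$, $2574$ and $3432$, whereas $M_{10}=168$ and $M_{13}=1287$.

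In every other case $\lambda$ has two corners whose separate removal leaves a thick shape. In rank two, take the ends of the last row and the last column; in rank three, take any two corners. Both resulting shapes have level at least $k$. The branching rule gives $d_\lambda\ge2M_{n-1}\ge M_n$. ∎

**Lemma 6.** Let $1\le i<j\le k$. Then $m_i<2m_j$ if $2i<j$, and also if $i\in\{2,3\}$ and $n\ge9$.

*Proof.* By (1), $m_j/m_i$ increases strictly with $n$. With $r=j-i$, its value at $n=2j$ is
$$\frac1{2r+1}\prod_{a=1}^r\frac{j+1+a}{i+a}.$$
If $r>i$, this exceeds $2(3/2)^{r-1}/(2r+1)>1/2$. The remaining pairs $(i,j)$ are $(2,3)$, $(2,4)$, $(3,4)$, $(3,5)$, $(3,6)$. Their values are $\frac59,\frac7{10},\frac12,\frac{14}{25},\frac67$, and the value $\frac12$ occurs at $n=8$. ∎

## 5. Certificates for $n\ge3t+1$, and for $n=3t\ge15$

For $0\le j<t$ put
$$R_j=\tfrac12h_j\,(p_{n-j}+p_{t+1}p_{n-t-1-j}),$$
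except that when $n=3t$ we put $R_{t-1}=h_{t-1}p_{n-t+1}$. All the displayed power sums have index greater than $t$, so $R_j\in I$. Let
$$G=\sum_{j=0}^{t-1}m_{j+1}R_j.$$
Only shapes of rank at most three occur in $G$.

Every Schur coefficient of $R_j$ has absolute value at most $1$. To see this, consider $h_j(p_{r+r'}+p_rp_{r'})$ in terms of beads. If two beads are displaced, the first summand contributes nothing and the second contributes at most two terms. If the net effect is to move one bead by $r+r'$, the first summand contributes a sign $\epsilon$. The second then contributes at most two terms: a two-step move of that bead, with sign $\epsilon$, and a move in which it replaces an intermediate bead, with sign $-\epsilon$. Consequently
$$|a_\lambda|\le m_1+\dots+m_t=N-1.\tag{9}$$

**Shapes with $\lambda_1\ge n-t$.** The difference $R_j-h_jp_{n-j}$ has degree at most $n-t-1$ in each variable, so it involves none of these shapes. Apply Lemma 4 with $u=m_1$ and $W(x,0)=m_x$ for $2\le x\le t$. It gives $a_{(n)}=N-1$ and $a_{(n-j,j)}=-m_j$ for $1\le j\le t$.

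The only other nonzero coefficients here are $\pm m_j$, at shapes $(n-j-r,j,1^r)$ with $r\ge1$ and $j+r\le t$. By (8) and (1), their degrees are at least $m_{j+r}>m_j$.

**Shapes with $\lambda_1'\ge n-t$.** Except for the modified $R_{t-1}$, we have
$$\omega R_j=\pm\tfrac12e_j(p_{t+1}p_{n-t-1-j}-p_{n-j}).$$
This has degree at most $n-t-1$ in each variable, so $R_j$ contributes nothing. If $n=3t$, Lemma 4 shows that the only negative coefficient here is $-m_t$, at $(t-1,2,1^{n-t-1})$. By (2), $B_t>m_t$.

All remaining shapes have level at least $t+1$.

**Hooks.** The degree is at least $b_{t+1}=N\frac{(n-t)(n-t-1)}{n(t+1)}$. This is at least $N$ unless $(n,t)=(7,2)$, so (9) suffices. For $(7,2)$ the only hook in question is $(4,1^3)$, and its coefficient is $11$.

**Thick shapes.** Again it suffices to show that $d_\lambda\ge N$. For $n=7,8$ we have $t=2$, and the least thick degrees are $21$ and $42$. The excluded rectangles have degree $42\ge\binom92$ or $462\ge\binom{12}3$. Level $3$ occurs only for $t=2$, and $B_4\ge C_2$. In all other cases use Lemma 5, together with:

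- $M_n\ge C_{\lfloor n/3\rfloor}\ge N$;
- $2m_{t+1}=2N\frac{n-2t-1}{t+1}\ge N$ when $t\ge3$;
- $2m_4\ge C_2$ when $t=2$ and $n\ge9$.

**Two-row shapes.** The coefficient of $s_{(n-\ell,\ell)}$ in $G$ is the coefficient of $\xi^\ell$ in $(1-\xi)G(1,\xi)$. Since $(1-\xi)h_j(1,\xi)=1-\xi^{j+1}$, the only possible negative contribution for $t<\ell\le k$ is $-m_i/2$, where $i=\ell-t-1\in[1,t]$. Here $2i<\ell$, so Lemma 6 applies.

**Two-column shapes.** Apply the same rule to $\omega G$. Only $e_0,e_1,e_2$ survive in two variables. Put $m=m_3$ if $t\ge3$, and $m=0$ if $t=2$. For $t<\ell\le k$, the number $2(-1)^na_{(n-\ell,\ell)'}$ is the coefficient of $\xi^\ell$ in
$$\begin{aligned}&\xi^{t+1}\big[(m_1-m_2)+(m-m_1)\xi+(m_2-m)\xi^2\big]\\ +\ &\xi^{n-t-2}\big[(m-m_2)+(m_1-m)\xi+(m_2-m_1)\xi^2\big].\end{aligned}$$
If $n\ge2t+5$, only the first line contributes. Lemma 6 then gives $|a_{(n-\ell,\ell)'}|\le m_{\min(t,3)}/2<m_\ell$. Three pairs remain.

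- For $(7,2)$ the coefficient is $11$.
- For $(8,2)$ the coefficients are $-13/2$ and $-27/2$, against degrees $28$ and $14$.
- For $(10,3)$ they are $-13$ and $53$, against degrees $90$ and $42$.

Thus $G$ is a certificate, and all its tight shapes have two rows.

## 6. Certificates for $n<3t$

### 6.1 A family of candidates

Choose real numbers $w_2,\dots,w_{t-1}$, numbers $z_{x,i}$ for $i\ge2$ and $x+i\le t$, and $c\ge0$. We allow $c>0$ only when $t\ge3$ and $n\ge2t+2$. Put $w_t=0$ and $u=m_1+\sum_x w_x$. Start with the array
$$W(x,0)=m_x-w_x,\qquad W(x,1)=-w_x\qquad(2\le x\le t),\qquad W(x,i)=(-1)^iz_{x,i},$$
all other entries being zero. Then make two changes:

- add $c$ at $(t-1,0)$ and at every cell of size $t-1$ other than $(t,0)$;
- subtract $c$ at every cell of size $t+1$.

Define $G$ by (7). Each cell of size less than $t$ contributes an element of $I$. The cells of size $t+1$ together contribute $-c\,p_{t+1}p_{n-t-1}\in I$. So $G\in I$. Lemma 4 gives $a_{(n)}=N-1$ and $a_{(n-j,j)}=-m_j$ for $1\le j\le t$.

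Now assume $n\ge10$, and $n\ge2t+3$ if $c>0$. Then $W$ vanishes on cells of size at least $n/2$. Consider the cells of size at most $\ell$, omitting $(\ell+1,0)$ if $\ell<t$. Let $\Delta_\ell$ be the largest difference between the entries of two such cells in the same row or column. Below, $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise, and
$$q_i=[i\in\{n-t-1,n-t\}]-[i\in\{t-1,t\}].$$

**Lemma 7.** Suppose that the following conditions hold.

**(C1)** For $2\le x\le t$,
$$(-1)^{n-x}\Big(m_x-2w_x+\sum_i(-1)^iz_{x,i}+c[x=t-1]-c[x=t]-u\Big)>-b_{x-2}.$$

**(C2)** For $2\le i\le n-t$, we have $(-1)^i(u+cq_i)+\sum_xz_{x,i}>-b_i$.

**(C3)** For $2\le j\le k$, we have $(-1)^n\big(W(3,j-2)-W(2,j-2)\big)>-m_j$. Also $c<m_{t+1}$ if $c>0$.

**(C4)** For $4\le x\le t$, we have $(-1)^{n-x}\big(W(2,0)-W(x,0)\big)>-B_x$. Also $W(2,0)-W(2,2)>-B_4$.

**(C5)** For $4\le\ell\le k$, we have $\Delta_\ell<D_\ell$.

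Then $G$ is a certificate whose tight shapes all have two rows. If equality is allowed in (C1) or (C2), the only effect is to make the hook of leg $n+1-x$ or $i$, respectively, tight.

*Proof.* By Lemma 4, the left sides of (C1) and (C2) are the hook coefficients. The two-row coefficients beyond level $t$ are $-c$ at level $t+1$, $c$ at level $t+2$, and zero thereafter. So (C3) handles all shapes with two rows or two columns. Condition (C4) handles $(x-1,2,1^{n-x-1})$ for $4\le x\le t$, and $(n-3,2,1)$.

Let $\lambda$ be any other shape of rank two. It is thick, of level $\ell\ge4$. In Lemma 4 the sizes of $(x_1,i_1)$ and $(x_2,i_2)$ sum to $n$, as do those of $(x_1,i_2)$ and $(x_2,i_1)$. Hence
$$a_\lambda=\pm\big(W(x_2,i_2)-W(P)\big),$$
where $P$ is a smallest of the last two cells. Their sizes are at most $n-\lambda_1'$ and $n-\lambda_1$ respectively. So $P$ and $(x_2,i_2)$ have size at most $\min(\ell,k)$.

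If $P=(\ell+1,0)$ and $\ell<t$, then $\lambda=(\ell,2,1^{n-\ell-2})$, which has already been treated. Otherwise $|a_\lambda|\le\Delta_{\min(\ell,k)}<d_\lambda$ by (C5) and Lemma 5. ∎

### 6.2 The general choice

Let $2t\le n\le3t-1$. Let $J$ be the member of $\{t-1,t-2\}$ with $J\equiv n\pmod2$. **Assume $J\ge8$.** Then $n\ge18$, and there are two cases:
$$t=J+2,\quad 2J+4\le n\le3J+4;\qquad\text{or}\qquad t=J+1,\quad 2J+2\le n\le3J+2.$$
Put $X=\min(J-4,\lceil\sqrt n\rceil)\ge4$. All congruences below are modulo $2$. For $2\le x\le t-1$ with $x\ne J$, set
$$\begin{array}{ll}w_x=m_x/2&\text{if }x\not\equiv n,\\ w_x=z_{x,2}=m_x&\text{if }x\equiv n,\ x\le X,\\ w_x=0&\text{if }x\equiv n,\ x>X.\end{array}$$
Put $\Phi=m_1+\sum_{x\ne J}w_x$ and $w_J=-\Phi$, so that $u=0$. If $t=J+2$, put $c=0$. If $t=J+1$, put
$$c=\max(m_t-b_{t-2},0),\qquad z_{3,J-3}=z_{3,J-2}=c/4.$$
All other $z_{x,i}$ are zero. We first record some estimates.

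**Binomial estimates.** By (1), $m_1<\dots<m_7$. For $x<k$ we have $n-x\ge10$, so
$$\frac{m_x}{C_{x+1}}=\frac{(n-2x+1)(x+1)}{(n-x+1)(n-x)}\le\frac{(n-x+2)^2}{4(n-x+1)(n-x)}<\frac13.$$
Also $m_k\le2C_k/(k+1)$ and $M_n\ge\frac{k-1}{k+1}C_k$. Hence
$$m_x\le\tfrac13C_k\ \ (x\le k),\qquad M_n\ge\tfrac45C_k,\qquad M_n\ge\tfrac56C_k\ \text{ if }n\ge22.\tag{10}$$

**The size of $\Phi$.** We have $n\ge2X+10$ and $n>(X-1)^2$. These imply
$$\frac{C_X}{C_{X+3}}=\frac{(X+1)(X+2)(X+3)}{(n-X)(n-X-1)(n-X-2)}\le\frac18.$$
For $X=4,5$, substitute $n=2X+10$; for $X\ge6$, use $n-X\ge2X+8$. Thus $C_X\le C_{J-1}/8$. Telescoping $m_x=b_x-b_{x-2}$ now gives
$$\Phi\le\tfrac12b_Z+\tfrac18C_{J-1},\tag{11}$$
where $Z=J+1$ if $t=J+2$, and $Z=J-1$ if $t=J+1$.

**The size of $c$.** Suppose $t=J+1$ and $m_t\ge b_{t-2}$. Put $g=n-2t$ and $\gamma=t(t-1)/n>(t-1)/3$. Then
$$c=m_t\frac{g+1-\gamma}{g+1}.$$
Since $t\ge9$ and $g+1\ge\gamma$, we have $g\ge3$. It follows that $n\ge22$. We need three further facts.

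(a) $c\le b_{t-1}$, with equality only if $n=3t-1$. Indeed, this is equivalent to $m_t\le C_{t-1}$.

(b) $c<\frac43m_J$ and $c/4<m_{J-1}$. The ratio $c/m_J$ increases with $n$, and at $n=3J+2$ it equals $\frac{(2J+3)(2J+2)}{(J+3)(3J+2)}<\frac43$. Also $m_J<\frac52m_{J-1}$ by (1).

(c) $c<\min(m_t,m_{t+1})$, and $c<m_{t+2}$ if $n$ is odd and $g\ge5$. For the first claim, use $\gamma>2$ and $m_{t+1}>m_t\frac{g-1}{g+1}$. For the second, $t$ is even and
$$\frac{m_{t+2}}{m_t}=\frac{g-3}{g+1}\cdot\frac{(t+g+1)(t+g)}{(t+1)(t+2)}.$$
If $t\ge14$, then $\gamma>4$, which suffices. If $t\in\{10,12\}$, then $\gamma>3$, the last factor exceeds $\frac32$, and $\frac32(g-3)\ge g-2$.

### 6.3 Verification

**(C1) and (C2).** The left side of (C1) is nonnegative unless $x=t=J+1$. In that case it equals $-\min(m_t,b_{t-2})$. Condition (C2) follows from (a), except for possible equality at $i=t-1$ and $i=n-t$ when $n=3t-1$. We return to these equalities below.

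**(C3).** The left side is positive for $j=2$, and has absolute value less than $m_j$ for $j=3,4$. Its other possibly nonzero values, at $j=J-1,\,J,\,t,\,t+1,\,t+2$, are
$$-c/4,\qquad c/4+(-1)^nc,\qquad-(-1)^nc,\qquad-(-1)^nc,\qquad(-1)^nc.$$
Facts (b) and (c) give the required inequalities.

**(C4).** We have $B_x\ge C_3>m_2$ for $4\le x\le t$, and $W(2,0),W(2,2)\in[0,m_2]$. So it suffices to prove $W(x,0)<B_x$ for $x\equiv n$ and $x>X$.

First let $x\ne J$, so that $W(x,0)=m_x$. If $x\ge\sqrt n+1$, then $m_x<B_x$ by (2). Otherwise $x\ge J-2\ge6$ and $n\le3x+10$. The ratio in (2) decreases with $n$, so
$$\frac{B_x}{m_x}\ge\frac{x(x-2)}{3x+9}\cdot\frac{2x+10}{x+11}\ge\frac{24}{27}\cdot\frac{22}{17}>1.$$

Now let $x=J$. Put $K=C_{J-1}(n-J)/n$, so that $B_J>6K$ and $C_{J-1}/8\le K/4$. The ratio $m_J/K=\frac{n(n-2J+1)}{J(n-J)}$ increases with $n$, and is less than $2.44$ at $n=3J+4$. By (11) and (a),
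$$\frac\Phi K\le\frac{(n-J)^2-1}{2J(J+1)}+\frac14<3.2\qquad(t=J+2),\tag{12}$$
$$\frac{\Phi+c}K\le\frac{n-J+1}{2(n-J)}+\frac14+\frac{n-J+1}J\le0.55+0.25+2.375<3.2\qquad(t=J+1).$$
Hence $W(J,0)=m_J+\Phi+c<6K<B_J$.

**(C5).** Let $\mu=\max_{x\le\ell}m_x$. This maximum is attained at an index at least $\min(\ell,7)$. By (10), $M_n\ge2.4\mu$.

If $\ell<J$, every relevant entry has absolute value at most $\mu$, so $\Delta_\ell\le2\mu$. For $\ell\ge5$ this is less than $\min(4\mu,M_n)\le D_\ell$. For $\ell=4$, at most one entry has absolute value $m_4$, so $\Delta_4<2m_4=D_4$.

Now let $\ell\ge J$. The relevant entries lie in the following intervals:

- in column $0$ and in row $J$: $[-c,\ \mu+\Phi+c]$;
- in column $1$: $[-\max(\mu,c),\ \Phi+c]$;
- in every other row or column: $[-\max(\Phi,c),\ \max(\mu,5c/4)]$.

Since $c/4<\mu$, we get $\Delta_\ell\le\mu+\Phi+2c$. By the monotonicity of $D_\ell$, either $D_\ell=M_n$ or $D_\ell\ge\max(6\mu,(J-1)m_J)$. It therefore suffices to prove
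$$\Phi+2c<\tfrac56(J-1)m_J\qquad\text{and}\qquad\mu+\Phi+2c<M_n.\tag{13}$$

For the first inequality, recall that $m_J=C_{J-1}(n-2J+1)/J$. If $t=J+2$, the right side is at least $\frac56\cdot\frac78\cdot5\,C_{J-1}>3.2\,C_{J-1}$, and (12) applies. If $t=J+1$, then $\Phi\le\frac58C_{J-1}\le\frac5{24}Jm_J$. Now use (b) and $\frac{5J}{24}+\frac83<\frac56(J-1)$.

For the second inequality, first suppose $c=0$. Since $b_Z\le0.53\,C_k$, (10) and (11) give $\mu+\Phi<0.73\,C_k<M_n$.

Now suppose $c>0$. Then $t=J+1$, $J+2\le k$ and $n\ge22$. Put $q=b_{J+1}/b_J=(n-J-1)/(J+1)\in[1,2)$. Since $J\ge8$,
$$b_{J-1}\ge\frac{0.8\,b_{J+1}}{q^2},\qquad C_k\ge C_{J+2}=\frac{n\,b_{J+1}}{J+2}\ge0.9(q+1)\,b_{J+1}.$$
Also $c=b_{J+1}-2b_{J-1}$, and $\Phi\le\frac34b_{J-1}$ by (11). Therefore
$$\Phi+2c\le\Big(2-\frac{2.6}{q^2}\Big)b_{J+1}<0.45(q+1)\,b_{J+1}\le\tfrac12C_k.$$
The strict inequality holds because $0.45(q+1)+2.6/q^2-2$ is decreasing on $[1,2]$ and vanishes at $2$. By (10), $\mu+\Phi+2c<\frac56C_k\le M_n$. This proves (13).

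**Conclusion.** If $n=3t-1$, the only equalities are those permitted by Proposition 2. If $n<3t-1$, the only possible equality is in (C1) at $x=t=J+1$. In that event $g\ge3$, and we increase $c$ by a sufficiently small positive amount. This makes (C1) strict and preserves the finitely many other strict inequalities.

## 7. The remaining pairs

Sections 5 and 6 leave the following pairs:

- $t\le8$ and $2t\le n<3t$;
- $t=9$ and $n\in\{19,21,23,25\}$;
- $(n,t)=(6,2),(9,3),(12,4)$.

For these we use the construction of Section 6.1 with the parameters below. Unlisted parameters are zero.

| $n$ | $t$ | $u$ | $c$ | $w_2,w_3,\dots$ | nonzero $z_{x,i}$ |
|---|---|---|---|---|---|
| 4 | 2 | 3 | 0 | | |
| 5 | 2 | 4 | 0 | | |
| 6 | 2, 3 | 5 | 0 | | |
| 7 | 3 | 9 | 0 | 3 | |
| 8 | 3 | 14 | 7 | 7 | |
| 8 | 4 | 12 | 0 | 0, 5 | |
| 9 | 3 | 16 | 3 | 8 | |
| 9 | 4 | 17 | 0 | 7, 2 | |
| 10 | 4, 5 | 29 | 0 | 0, 20 | |
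| 11 | 4 | 50 | 70 | −27, 67 | $z_{2,2}=-48$ |
| 11 | 5 | 63 | 0 | 0, 23, 30 | |
| 12 | 4 | 56 | 0 | −5, 50 | |
| 12 | 5, 6 | 133 | 0 | −40, 70, 92 | |
| 13 | 5, 6 | 184 | 0 | 0, 80, 92 | $z_{3,2}=130$ |
| 14 | 5 | 240 | 475 | −163, 33, 357 | |
| 14 | 6, 7 | 240 | 0 | −163, 33, 0, 357 | |
| 15 | 6 | 350 | 660 | 0, 180, 240, −84 | $z_{3,2}=350$ |
| 15 | 7 | 350 | 0 | 0, 180, 240, −414, 330 | $z_{3,2}=350$ |
| 16 | 6, 7, 8 | 450 | 0 | −346, −10, −31, 822 | |
| 17 | 6 | 1100 | 3268 | −681, −306, 250, 1821 | $z_{2,3}=500,\ z_{3,3}=50$ |
| 17 | 7, 8 | 1100 | 0 | −681, −306, 250, 181, 1640 | $z_{2,3}=500,\ z_{3,3}=50$ |
| 18 | 7 | 670 | 6410 | −535, −7, 300, 2100, −1205 | |
| 18 | 8 | 670 | 0 | −535, −7, 300, 2100, −4410, 3205 | |
| 19 | 7 | 1600 | 0 | −1448, −802, 600, −2198, 5430 | $z_{2,3}=1450$ |
| 19 | 8 | 1600 | 5100 | −1448, −802, 600, −2198, 5430 | $z_{2,3}=1450$ |
| 19 | 9 | 1600 | 0 | −1448, −802, 600, −2198, 5430, −2550, 2550 | $z_{2,3}=1450$ |
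| 20 | 7 | 2000 | 25132 | −1830, −1050, 0, 3850, 1011 | $z_{3,3}=1100$ |
| 20 | 8 | 2000 | 0 | −1830, −1050, 0, 3850, −11589, 12600 | $z_{3,3}=1100$ |
| 21 | 8 | 20 | 48450 | 100, 900, 2300, 0, 15000, −18300 | $z_{3,2}=700$ |
| 21 | 9 | 20 | 0 | 100, 900, 2300, 0, 15000, −42600, 24300 | $z_{3,2}=700$ |
| 22 | 8 | 3400 | 0 | −3191, −2091, 0, 7150, −34589, 36100 | $z_{3,3}=2100$ |
| 23 | 8 | 22 | 170522 | 110, 1200, 3500, 3000, 30000, −37810 | $z_{3,2}=900,\ z_{3,4}=z_{3,5}=30000$ |
| 23 | 9 | 22 | 0 | 110, 1200, 3500, 3000, 30000, −123110, 85300 | $z_{3,2}=900$ |
| 25 | 9 | 24 | 0 | 130, 1600, 5100, 9000, 57000, −306030, 233200 | $z_{3,2}=1210$ |

For $n\le9$ the coefficients are read directly from Lemma 4. In each case $a_\lambda\ge-d_\lambda$. The only tight shapes with at least three rows are:

- $(1^4)$ for $(n,t)=(4,2)$;
- $(1^5)$ and $(2,1^3)$ for $(5,2)$;
- those listed in Proposition 2 for $(6,2)$ and $(8,3)$.

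For $(6,2)$ we also have $a_{(3,3)}=0$, so $(3,3)$ is not tight.

For $n\ge10$, checking a row is a substitution of integers into (C1)–(C5). All inequalities are strict, except that for $n=3t-1$ equality holds in (C1) at $x=t$ and in (C2) at $i=n-t$. For example, the row $(20,7)$ gives the following.

| Condition | Left sides | Right sides |
|---|---|---|
| (C1), $x=2,\dots,7$ | 1830, 50, 1705, −959, 44366, −11628 | −1, −19, −171, −969, −3876, −11628 |
| (C2), negative cases $i=3,5,6,9,11,13$ | −900, −2000, −23132, −2000, −2000, −27132 | −969, −11628, −27132, −92378, −75582, −27132 |
| (C3), negative cases $j=3,5,7,8$ | −780, −1100, −25132, −25132 | −950, −10659, −38760, −48450 |
| (C4), negative cases $x=4,6$ | −1705, −45377 | −1920, −45696 |
| (C5), $\ell=4$, $\ell=5$, $\ell\ge6$ | 3705, 10659, at most 72509 | 7410, 42636, at least 116280 |

This proves Proposition 2, and hence Theorem 1. ∎
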